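\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{parabolic}}
\newtheorem*{thmB}{Theorem \ref{unitriangular}}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Hidden parabolic subgroups of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantum algorithm that finds a hidden parabolic subgroup of any finite group of Lie type, in time polynomial in the rank and in the logarithm of the field size. This was previously known in the linear case, and it answers a question of Ivanyos about the other classical groups. Over large fields the algorithm works along a sequence of Heisenberg subgroups, combining three coset states at a time to cancel a quadratic phase. We also find hidden unitriangular subgroups of $GL_n(\F_q)$ in time polynomial in $n$ and $\log q$, where the best earlier bound was polynomial in $n$ and $q$.
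\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $f$ be a function on $G$ whose level sets are the left cosets of an unknown subgroup. Recovering the subgroup from $f$ is the ``hidden subgroup problem.'' A quantum computer can solve it in polynomial time when $G$ is abelian (see \cite{Kit,Sho}), but few efficient algorithms are known for groups that are far from solvable. In \cite{DMR}, Denney--Moore--Russell find hidden Borel subgroups of $SL_2(\F_q)$, $PSL_2(\F_q)$ and $PGL_2(\F_q)$. Ivanyos treats the Borel subgroups of $GL_n(\F_q)$ in \cite{Iva}, provided that $q$ is not much smaller than $n$. Decker et al.\ remove this restriction and handle all parabolic subgroups of $GL_n(\F_q)$ in \cite{DIKQS}, where they also show that a classical algorithm needs exponentially many queries. Imran has recently extended their algorithm to general linear groups over finite chain rings in \cite{Imr}.

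\bigbreak

In the last section of \cite{Iva}, Ivanyos asks whether hidden Borel subgroups can be found efficiently in the other classical groups. A parabolic subgroup of $GL_n(\F_q)$ is the set of invertible elements of a linear space of matrices, and this is what makes the Fourier transform of the matrix algebra useful. The parabolic subgroups in other types are cut out by nonlinear equations. In this paper we answer the question for all finite groups of Lie type and all of their parabolic subgroups, with no restriction on the rank, the characteristic or the size of the field.

\bigbreak

As in \cite{DMR}, we restrict $f$ to solvable subgroups. If the rank and the characteristic are both bounded, the algorithm of Friedl et al.\ in \cite{FIMSS} applies to a whole Borel subgroup, and we use it for the Suzuki and Ree groups. Over a general large field we use instead the Heisenberg subgroups attached to Kostant's cascade of highest roots (see \cite{Kos}), each extended by a one-dimensional torus. The torus is needed because two Borel subgroups in general position share no nontrivial unipotent element. The resulting coset states carry quadratic phases, which we remove by solving a diagonal quadratic equation. Cancelling phases across several states in this way is a technique of Ivanyos--Sanselme--Santha in \cite{ISS} and of Decker--H{\o}yer--Ivanyos--Santha in \cite{DHIS}, developed further in \cite{IS,ImS}. Over small fields we adapt the use of random transvection subgroups in \cite{DIKQS}.

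\bigbreak

Ivanyos also asks about hidden conjugates of the unitriangular and diagonal subgroups of $GL_n(\F_q)$. Decker et al.\ find the former in time polynomial in $n$ and $q$, and we improve this to time polynomial in $n$ and $\log q$. We do not solve the problem for diagonal subgroups.

\bigbreak

Our theorems are stated in Section~\ref{main} and specialized to two families of examples in Section~\ref{examples}. Section~\ref{background} collects the tools that we use. We study Heisenberg groups in Section~\ref{heisenberg}, parabolic subgroups in Section~\ref{proofs}, and unitriangular subgroups in Section~\ref{unipotent}.

\section{Main results}\label{main}

In this section we fix the model of computation and the groups under consideration, and then state our results.

\subsection{The hidden subgroup problem}

A function $f$ from a finite group $G$ to a set of bit strings \emph{hides} a subgroup $H$ if
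\[
 f(g)=f(g') \quad\text{if and only if}\quad gH=g'H.
\]
We are given an oracle that evaluates $f$ in superposition, and each query counts as one step. To \emph{find} $H$ is to output generators of $H$ with probability at least $2/3$.

\subsection{Finite groups of Lie type}

Let $\mathbf G$ be a simply connected simple algebraic group of rank $r$ in characteristic $p$, let $F$ be a Steinberg endomorphism, and let $G=\mathbf G^F$. Either $F$ is the Frobenius map of an $\F_q$-structure, or $G$ is one of the Suzuki and Ree groups ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$, with $q$ an odd power of $2$ or $3$. Fix an $F$-stable Borel subgroup $\mathbf B=\mathbf T\mathbf U$, where $\mathbf T$ is an $F$-stable maximal torus and $\mathbf U$ is the unipotent radical, and write $B=TU$ for the fixed points. The \emph{parabolic subgroups} of $G$ are the subgroups that contain a conjugate of $B$. For the structure theory of these groups, see \cite{Car,MT}.

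\bigbreak

Elements of $G$ are presented to the oracle as matrices in a standard representation with central kernel, in which the root elements are known. For the classical types we take the natural representation. Parabolic subgroups contain the center, so the kernel plays no role, and our results apply equally to the simple group $G/Z(G)$.

\subsection{Main theorems}

\begin{thmA}
There is a quantum algorithm that finds a hidden parabolic subgroup of any finite group of Lie type in time polynomial in $r$ and $\log q$.
\end{thmA}

The algorithm is not told the conjugacy class of the subgroup. For the second result, we call a subgroup of $GL_n(\F_q)$ \emph{unitriangular} if it is conjugate to the group of upper triangular matrices with all diagonal entries equal to one.

\begin{thmB}
There is a quantum algorithm that finds a hidden unitriangular subgroup of $GL_n(\F_q)$ or $SL_n(\F_q)$ in time polynomial in $n$ and $\log q$.
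\end{thmB}

\section{Hidden flags and hidden points}\label{examples}

We postpone the proofs and first describe what Theorem~\ref{parabolic} says in two geometric settings.

\subsection{Isotropic flags}

Let $G$ be $Sp(V)$, $SU(V)$ or $\Omega(V)$. The stabilizer of a flag of totally singular subspaces of $V$ is parabolic, so Theorem~\ref{parabolic} finds it. In the following cases it is easy to pass from the stabilizer to the flag.

\begin{cor}
Suppose that $V$ is symplectic, unitary, or orthogonal with $q$ and $\dim V$ odd. A flag of totally singular subspaces can be recovered in quantum polynomial time from a function that hides its stabilizer in $G$.
\end{cor}

\begin{proof}
The stabilizer $P$ contains a regular unipotent element, which in these cases has one Jordan block on $V$. Hence the $P$-module $V$ has a unique composition series, and this can be computed by Theorem~\ref{known}(c). Distinct flags have distinct stabilizers, so the flag consists of the nonzero totally singular terms of the series.
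\end{proof}

\subsection{Doubly transitive groups}

The groups $PSU_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$ act doubly transitively on $q^3+1$, $q^2+1$ and $q^3+1$ points, respectively. The point stabilizers are the Borel subgroups, so a hidden point stabilizer can be found in time polynomial in $\log q$. This extends the result of \cite{DMR} for the projective line to the remaining groups of twisted rank one.

\section{Background}\label{background}

\subsection{Coset states and Fourier sampling}

Suppose that $f$ hides $H\leq G$. We can test whether $g\in H$ by comparing $f(g)$ with $f(1)$. The function $g\mapsto f(gx)$ hides $xHx^{-1}$, and the composite of $f$ with a homomorphism $S\to G$ hides the preimage of $H$.

\bigbreak

For a finite set $A$, let $\ket A=|A|^{-1/2}\sum_{a\in A}\ket a$. Evaluating $f$ on $\ket G$ and measuring the value leaves a \emph{coset state} $\ket{gH}$, with $gH$ uniformly random. If two unit vectors have inner product of squared modulus at least $1-\epsilon$, then replacing one by the other changes the probability of any later event by at most $\sqrt\epsilon$.

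\bigbreak

Let $K$ be a finite field and let $\psi$ be its standard nontrivial additive character. The Fourier transform of a $K$-vector space $X$ sends $\ket u$ to $|X|^{-1/2}\sum_{\eta\in X^*}\psi(\eta(u))\ket\eta$. \emph{Fourier sampling} means applying this transform and measuring.

\begin{lem}\label{sampling}
Let $W$ be a subspace of $X$, let $a\in X$, and let $\ell\in W^*$. Fourier sampling the state $|W|^{-1/2}\sum_{w\in W}\psi(\ell(w))\ket{a+w}$ gives a uniformly random $\eta\in X^*$ with $\eta|_W=-\ell$.
\end{lem}

\begin{proof}
The amplitude of $\eta$ is a constant times $\psi(\eta(a))\sum_{w\in W}\psi(\eta(w)+\ell(w))$. The sum is $|W|$ if $\eta|_W=-\ell$, and is zero otherwise.
\end{proof}

The Fourier transforms of $X$ and of $K^\times$, and the maps $\ket t\mapsto\chi(t)\ket t$ for characters $\chi$ of $K^\times$, can be implemented in polynomial time with exponentially small error (see \cite{vDHI,Kit,Sho}). The same holds for the evaluation in superposition of any function that has a bounded-error polynomial-time algorithm (see \cite{BBBV}), such as the sorted list of roots of a polynomial over $K$. We ignore these errors.

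\subsection{Known results}

\begin{thm}\label{known}
Let all groups be given by generating matrices over a finite field.
\begin{enumerate}
\item[(a)] \textup{(\cite{ISS})} Hidden subgroups of nilpotent groups of class at most two can be found in quantum polynomial time.
\item[(b)] \textup{(\cite{FIMSS}, Theorem 4.16)} Hidden subgroups of solvable groups whose commutator subgroup has bounded exponent and bounded derived length can be found in quantum polynomial time.
\item[(c)] \textup{(\cite{Ron})} A minimal nonzero invariant subspace of a matrix group can be found in randomized polynomial time.
\item[(d)] \textup{(\cite{DIKQS}, Theorem 2)} A hidden unitriangular subgroup of $GL_n(\F_q)$ can be found in quantum time polynomial in $n$ and $q$.
\end{enumerate}
\end{thm}

Since membership in a hidden subgroup can be tested, repetition makes the failure probabilities exponentially small.

\begin{lem}[\cite{War}]\label{warning}
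Consider polynomials over $\F_q$ in $k$ variables whose degrees sum to $d$. If they have a common zero in $\F_q^k$, then they have at least $q^{k-d}$ common zeros.
\end{lem}

\section{Hidden tori in extensions of Heisenberg groups}\label{heisenberg}

Let $K$ be a finite field with $|K|\geq4$, let $M=K^m$ with $m\geq0$, and let $\beta$ be a given bilinear form on $M$. Let $N$ be the set $M\times K$ with the product
\begin{equation}\label{law}
 (v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')).
\end{equation}
We write $x=(x_1,x_2)$ for $x\in N$, and we let $Z=0\times K$. For $t\in K$, the map $\delta_t(v,z)=(tv,t^2z)$ is an endomorphism of $N$. Let $S=N\rtimes K^\times$, with $t$ acting by $\delta_t$, and encode the element $(v,z)\,t$ as $(v,z,t)$.

\begin{thm}\label{torus}
Suppose that $|K|\geq48(m+3)$ and that a function on $S$ hides a subgroup $H$ containing a conjugate of $K^\times$. Then an element of
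\[
 \mathcal X=\{x\in N\mid x^{-1}K^\times x\leq H\}
\]
can be found with probability at least $1-\epsilon$ in quantum time polynomial in $m$, $\log|K|$ and $\log(1/\epsilon)$.
\end{thm}

We first determine the structure of $H$ and its cosets. The set $\mathcal X$ is nonempty. Fix $x\in\mathcal X$, and write $xHx^{-1}=N_0\rtimes K^\times$ with $N_0\leq N$.

\begin{lem}\label{structure}
With notation as above,
\begin{enumerate}
\item[(a)] the image $M_0$ of $N_0$ in $M$ is a subspace, and $H\cap Z=N_0\cap Z$ is $1$ or $Z$;
\item[(b)] $\mathcal X=N_0x=x(H\cap N)$; and
\item[(c)] if $\gamma\in K^\times$ and $\gamma^2\neq1$, then $x'\in N$ lies in $\mathcal X$ if and only if $x'^{-1}\gamma x'\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $N_0$ is stable under every $\delta_t$. Thus $M_0$ is closed under scalars and $N_0\cap Z$ is closed under multiplication by squares. Every element of $K$ is a sum of two squares, which gives (a).

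\bigbreak

Clearly $N_0x=x(H\cap N)\subseteq\mathcal X$. Suppose that $x'^{-1}\gamma x'\in H$, and let $y=x'x^{-1}$. Then $y^{-1}\delta_\gamma(y)\in N_0$, so $(\gamma-1)y_1\in M_0$. Hence $y=(0,c)n_0$ with $c\in K$ and $n_0\in N_0$. It follows that $(0,(\gamma^2-1)c)\in N_0$, and so $(0,c)\in N_0$ by (a). Therefore $x'\in N_0x$, proving (b) and (c).
\end{proof}

By (b), the group $N_0$ does not depend on $x$. For $a\in N$, define
\[
 C_a=\{(a\,n_0\,\delta_t(x),\,t)\mid n_0\in N_0,\ t\in K\}\subseteq N\times K,
\]
which does not depend on $x$ either. Each left coset of $H$ has the form $a(N_0\rtimes K^\times)x$, and this is the part of $C_a$ on which $t\neq0$. The squared inner product of the corresponding coset state with $\ket{C_a}$ is therefore $1-1/|K|$.

\bigbreak

Let $W\leq M\oplus K$ be the span of the vectors $(x_1,1)$ with $x\in\mathcal X$. For any one such $x$ we have $W=M_0\oplus K(x_1,1)$. In particular, every vector $(v,1)\in W$ comes from an element of $\mathcal X$. The projection $(v,z,t)\mapsto(v,t)$ maps $C_a$ onto the coset $A=(a_1,0)+W$. If $Z\leq H$, then $C_a$ is the full preimage of $A$. If $H\cap Z=1$, then $C_a$ is the graph of a function $\zeta:A\to K$.

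\begin{lem}\label{increment}
Suppose that $H\cap Z=1$, and let $\omega(x)=2x_2-\beta(x_1,x_1)$. For $x\in\mathcal X$, $(v,t)\in A$ and $s\in K$,
\[
 \zeta(v+sx_1,\,t+s)-\zeta(v,t)=s\beta(v,x_1)+st\,\omega(x)+s^2x_2.
\]
\end{lem}

\begin{proof}
By \eqref{law},
\[
 \delta_t(x)\,(sx_1,\ st\,\omega(x)+s^2x_2)=\delta_{t+s}(x).
\]
Multiply $(v,\zeta(v,t))=an_0\delta_t(x)$ on the right by the second factor. The result is $an_0\delta_{t+s}(x)$, and its last coordinate gives the formula.
\end{proof}

The term $s^2x_2$ prevents us from applying Lemma~\ref{sampling} to a single state. It can be cancelled among three.

\begin{lem}\label{three}
Suppose that $H\cap Z=1$. There is a functional $\lambda\in W^*$ with $\lambda(x_1,1)=\omega(x)$ for all $x\in\mathcal X$. Moreover, there is a polynomial-time procedure that takes any three states of the form $\ket{C_a}$, aborts with probability at most $3/|K|$, and otherwise returns a uniformly random functional on $M\oplus K\oplus K$ that vanishes on
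\[
 \widetilde W=\{(w,\lambda(w))\mid w\in W\}.
\]
\end{lem}

\begin{proof}
Let the three sets be the graphs of $\zeta_i:A_i\to K$. Fourier sample the $z$-coordinate of each state. The outcomes $\xi_1,\xi_2,\xi_3\in K$ are uniformly random, and the $i$th state becomes proportional to
\[
 \sum_{u_i\in A_i}\psi(\xi_i\zeta_i(u_i))\ket{u_i}.
\]
Abort if some $\xi_i$ is zero. Otherwise let $e_1=1$ and find $e_2,e_3\in K$ such that
\begin{equation}\label{isotropic}
 \xi_1e_1^2+\xi_2e_2^2+\xi_3e_3^2=0.
\end{equation}
At least $(|K|-1)/2$ values of $e_2$ extend to a solution, so this can be done by random trials and extraction of square roots.

\bigbreak

For $i=2,3$, replace $u_i$ by $c_i=u_i-e_iu_1$ and measure $c_i$. Let $c_1=0$. Each $A_i$ is a coset of $W$, so the remaining state is proportional to
\[
 \sum_{u\in A_1}\psi(\varphi(u))\ket u,\qquad\text{where}\quad\varphi(u)=\sum_{i=1}^3\xi_i\zeta_i(c_i+e_iu).
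\]
Compute $(\bar v,\bar t)=\sum_i\xi_ie_ic_i$. By \eqref{isotropic}, this equals $\sum_i\xi_ie_iu_i$. The measured values are distributed as if the $u_i$ were independent and uniform in the $A_i$. As the last coordinate of $u_1$ is then uniform and $\xi_1e_1\neq0$, the element $\bar t$ is uniform in $K$.

\bigbreak

Apply Lemma~\ref{increment} to $\zeta_i$ with $e_is$ in place of $s$. By \eqref{isotropic}, the terms in $s^2$ cancel and
\begin{equation}\label{linear}
 \varphi(u+s(x_1,1))-\varphi(u)=s\big(\beta(\bar v,x_1)+\bar t\,\omega(x)\big)
\end{equation}
for all $u\in A_1$, $s\in K$ and $x\in\mathcal X$. Fix a basis of $W$ consisting of vectors $(x_1,1)$, and define $\lambda$ on this basis by $\lambda(x_1,1)=\omega(x)$. Let $\mu$ be the functional $(v,t)\mapsto\beta(\bar v,v)$. Then \eqref{linear} gives
\[
 \varphi(u+w)=\varphi(u)+\mu(w)+\bar t\lambda(w)\qquad(w\in W).
\]
Comparing this with \eqref{linear} for an outcome with $\bar t\neq0$ shows that $\lambda(x_1,1)=\omega(x)$ for every $x\in\mathcal X$.

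\bigbreak

Finally, Fourier sample the remaining state. By Lemma~\ref{sampling}, we get a uniformly random $\eta$ such that $(\eta+\mu)|_W+\bar t\lambda=0$. Since $\bar t$ is uniform, the known functional $(\eta+\mu,\bar t)$ is uniform in the annihilator of $\widetilde W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Lemma~\ref{structure}(c) lets us test a candidate, so it suffices to succeed with probability $1/2$. Let $k=m+3$ and prepare $3k$ coset states. Treating them as the corresponding states $\ket{C_a}$ changes probabilities by at most $\sqrt{3k/|K|}\leq1/4$. Note also that $k$ uniformly random vectors fail to span a space of dimension at most $m+2$ with probability at most $1/|K|$, by a union bound over hyperplanes. Test whether $(0,1)\in Z$ lies in $H$.

\bigbreak

If it does, then $Z\leq H$ and $\ket{C_a}=\ket A\otimes\ket K$. Fourier sampling $k$ of the states $\ket A$ gives the annihilator of $W$, and hence $W$. For any $(v,1)\in W$ we have $(v,0)\in\mathcal X$.

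\bigbreak

Otherwise $H\cap Z=1$, and $k$ applications of Lemma~\ref{three} give $\widetilde W$. The probability that one of them aborts is at most $3k/|K|\leq1/16$. Choose $(v,1)\in W$, so that $(v,c)\in\mathcal X$ for some $c\in K$. In odd characteristic,
\[
 c=\tfrac12\big(\lambda(v,1)+\beta(v,v)\big).
\]
In characteristic two, let $y=(v,0)$. The group $yHy^{-1}$ meets $Z\rtimes K^\times$ in $(0,c)^{-1}K^\times(0,c)$, whose left cosets are the sets $\{(0,b+t^2c,t)\mid t\neq0\}$ with $b\in K$. Prepare such a coset state and replace $t$ by $s=t^2$, which is a reversible operation. We obtain the uniform superposition over the line $\{(b+sc,s)\mid s\in K\}$ with one point removed. With probability $(1-1/|K|)^2$, Fourier sampling gives $(\xi,\kappa)$ with $\xi\neq0$ and $\xi c+\kappa=0$, and this determines $c$.

\bigbreak

In every case the failure probability is at most $1/4+1/16+3/|K|<1/2$.
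\end{proof}

\section{Hidden parabolic subgroups}\label{proofs}

Let $G$ be as in Section~\ref{main}, and suppose that $f$ hides a parabolic subgroup $P$.

\begin{thm}\label{parabolic}
There is a quantum algorithm that finds a hidden parabolic subgroup of any finite group of Lie type in time polynomial in $r$ and $\log q$.
\end{thm}

We deduce this from the following more specific statement, whose parts are proved in the next three subsections.

\begin{prop}\label{cases}
The subgroup $P$ can be found in quantum time polynomial
\begin{enumerate}
\item[(a)] in $r$ and $\log q$, if $F$ is a Frobenius map and $q\geq240r^2$;
\item[(b)] in $r$ and $q$, if $G$ is linear, symplectic, unitary or orthogonal; and
\item[(c)] in $\log q$, if $G$ is a Suzuki or Ree group.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{parabolic}]
If $q<240r^2$, the bound in (b) is polynomial in $r$. The groups not covered by the proposition have $r\leq8$ and $q<240r^2$. There are finitely many of them, and they can be handled by exhaustive search.
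\end{proof}

By the Bruhat decomposition,
\begin{equation}\label{bruhat}
 P=bP_0b^{-1},
\end{equation}
where $b\in U$ and $P_0$ is a conjugate of a standard parabolic subgroup by an element of the Weyl group of $G$. The group $P_0$ is generated by $T$ and the root subgroups of $G$ that it contains. There are $O(r^2)$ root subgroups, each with $O(\log q)$ explicit generators, so a function hiding $P_0$ reveals $P_0$ through membership tests. Generators of $T$ are obtained from primitive field elements, which can be found using \cite{Sho}. For (a) and (c), it therefore suffices to find an element that conjugates $P$ to $P_0$.

\subsection{Large fields}

Suppose that $F$ is a Frobenius map. For an $F$-stable set $I$ of simple roots, let $\Phi_I$ be the root subsystem that it spans. Let $\mathbf U_I$ be generated by the root subgroups of the positive roots in $\Phi_I$, and let $U_I=\mathbf U_I^F$.

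\begin{lem}\label{cascade}
Suppose that $I\neq\emptyset$. In polynomial time we can construct an $F$-stable proper subset $I'$ of $I$, a group $S=N\rtimes K^\times$ as in Section~\ref{heisenberg}, and a homomorphism $S\to G$ that is injective on $N$, such that
\begin{enumerate}
\item $K=\F_{q^d}$ with $d\leq3$, and $m\leq2r^2$;
\item $U_I=N\rtimes U_{I'}$; and
\item the image of $K^\times$ lies in $T$ and centralizes $U_{I'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi$ be an irreducible component of $\Phi_I$, let $d$ be the length of its $F$-orbit, and let $\theta$ be its highest root. Every other positive root $\alpha\in\Psi$ has $\langle\alpha,\theta^\vee\rangle\in\{0,1\}$. Let $\mathbf N$ be the group of elements
\[
 \Big(\prod_{\alpha\in\Psi,\ \langle\alpha,\theta^\vee\rangle=1}x_\alpha(v_\alpha)\Big)\,x_\theta(z),
\]
with the product taken in a fixed order. The number $m$ of coordinates $v_\alpha$ is less than the number of positive roots of $\mathbf G$, which is at most $2r^2$. As $\theta$ is the only root of $\Psi$ whose pairing with $\theta^\vee$ exceeds one, the commutator formula shows that the product in $\mathbf N$ has the form \eqref{law}. Conjugation by $\theta^\vee(t)$ is $\delta_t$.

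\bigbreak

The map $F^d$ defines $\mathbf N$ and $\theta^\vee$ over $K$, but in the twisted types our coordinates need not be defined over $K$. The regular functions of weight one under the maps $\delta_t$ are the linear forms in $v$. Those of weight two are spanned by $z$ and the quadratic forms in $v$. Both spaces are defined over $K$, and we can compute $K$-rational bases for them by linear algebra, since $\mathbf G$ splits over $\F_{q^6}$. Replace $v$ by a rational basis of the first space, and replace $z$ by a rational element of the second that is not a quadratic form in $v$. This does not change the formula for $\delta_t$. It rescales $\beta$ and adds the polarization of a quadratic form, so the product still has the form \eqref{law}, now with coefficients in $K$. Let $N=\mathbf N^{F^d}$.

\bigbreak

The subgroups attached to distinct components of $\Phi_I$ commute. Hence
\[
 y\,t\longmapsto\prod_{j=0}^{d-1}F^j\big(y\,\theta^\vee(t)\big)\qquad(y\in N,\ t\in K^\times)
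\]
is a homomorphism $S\to G$, and it is injective on $N$. Let $I'$ consist of the roots in $I$ that are orthogonal to all $F$-conjugates of $\theta$; then (3) holds. These conjugates are dominant for $\Phi_I$, so the positive roots of $\Phi_I$ outside $\Phi_{I'}$ are exactly the roots of the groups $F^j(\mathbf N)$. Thus $\mathbf U_I=\big(\prod_jF^j(\mathbf N)\big)\rtimes\mathbf U_{I'}$, and taking fixed points gives (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cases}\textup{(a)}]
Suppose that we have a function hiding $P=bP_0b^{-1}$ for some $b\in U_I$. By \eqref{bruhat}, this holds initially with $I$ the set of all simple roots. If $I\neq\emptyset$, apply Lemma~\ref{cascade} and write $b=yb'$ with $y\in N$ and $b'\in U_{I'}$. By (3), the group
\[
 y^{-1}Py=b'P_0b'^{-1}
\]
contains the image of $K^\times$. In other words, if $H$ is the preimage of $P$ in $S$, then $y^{-1}\in\mathcal X$.

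\bigbreak

We have $|K|\geq240r^2\geq48(m+3)$, so Theorem~\ref{torus} produces some $x\in\mathcal X$ with failure probability at most $1/(10r)$. By Lemma~\ref{structure}(b), $x\in y^{-1}(P\cap N)$. Therefore $xPx^{-1}=b'P_0b'^{-1}$, and we may continue with $I'$ and the function $g\mapsto f(gx)$. After at most $r$ steps the set $I$ is empty, and we have conjugated $P$ to $P_0$.
\end{proof}

\subsection{Small fields}

We may take $G$ to be $SL(V)$, $Sp(V)$, $SU(V)$ or $\Omega(V)$. For even $q$ we identify $\Omega_{2r+1}(q)$ with $Sp_{2r}(q)$ in the usual way, so that all of our forms $(\cdot,\cdot)$ are nondegenerate. Hermitian forms are linear in the first variable. In the linear case we regard every vector as singular.

\bigbreak

Assume for now that $\dim V>10$. For a nonzero singular vector $v$, let $R_v$ be the unipotent radical of the stabilizer of $\langle v\rangle$. It has class at most two and has explicit generators. Call $v$ \emph{good} if $\langle v\rangle$ is fixed by a Borel subgroup contained in $P$. Good vectors exist, and if $v$ is good then $R_v\leq P$.

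\begin{lem}\label{good}
A good vector can be found with probability at least $1-\epsilon$ in quantum time polynomial in $\dim V$, $q$ and $\log(1/\epsilon)$.
\end{lem}

\begin{proof}
Test whether $P=G$, in which case every nonzero singular vector is good. Otherwise $P$ is the stabilizer of a flag of proper nonzero totally singular subspaces. Let $V_1$ be its smallest member. The group $P$ induces at least $SL(V_1)$ on $V_1$, so it is transitive on the lines of $V_1$. Fix a good vector $v$ for the analysis.

\bigbreak

Suppose first that $V$ carries a form. Choose $e\in V$ uniformly at random. If $e$ is nonzero and singular, compute generators of $P\cap R_e$ by Theorem~\ref{known}(a). If in addition $e\in v^\perp\setminus\langle v\rangle$, then the isometry
\[
 \rho_e:y\longmapsto y+(y,v)e-\varepsilon(y,e)v
\]
lies in $R_v\cap R_e\leq P\cap R_e$. Here $\varepsilon=-1$ in the symplectic case and $\varepsilon=1$ otherwise. The fixed space of $\rho_e$ is $\langle v,e\rangle^\perp$.

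\bigbreak

Let $Y$ be a proper subspace of $v^\perp$ that contains $v$, and let $\ell$ be a functional on $V$ that vanishes on $Y$ but not on $v^\perp$. The space $v^\perp/\langle v\rangle$ is nondegenerate and has positive Witt index, so $v^\perp$ is spanned by singular vectors. The conditions
\[
 e\text{ is singular},\qquad(e,v)=0,\qquad\ell(e)=1
\]
therefore have a solution. Over $\F_q$ they consist of at most one quadratic equation and at most four linear equations. By Lemma~\ref{warning}, a random $e$ satisfies them with probability at least $q^{-6}$. It follows that after polynomially many trials, with probability at least $1-\epsilon/2$, the sampled singular vectors in $v^\perp$ together with $v$ span $v^\perp$. The corresponding maps $\rho_e$ then have common fixed space $\langle v\rangle$.

\bigbreak

If $G=SL(V)$, we instead choose $e\in V^*$ at random and intersect $P$ with the abelian group of maps $y\mapsto y+e(y)w$, where $w\in\ker e$. If $e(v)=0$, the intersection contains the element $\rho_e:y\mapsto y+e(y)v$ of $R_v$, whose fixed space is $\ker e$. A random $e$ annihilates $v$ and avoids a given proper subspace of the annihilator with probability at least $q^{-2}$. We reach the same conclusion as before.

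\bigbreak

Let $L\leq P$ be generated by all of the computed intersections. The maps $\rho_e$ generate a $p$-subgroup of $L$ with fixed space $\langle v\rangle$. A $p$-group has a nonzero fixed vector in each nonzero invariant subspace, so every nonzero $L$-invariant subspace contains $v$. Consequently $L$ has a unique minimal nonzero invariant subspace, which contains $v$ and lies in $V_1$. Compute it by Theorem~\ref{known}(c). By the transitivity of $P$ on the lines of $V_1$, each of its nonzero vectors is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cases}\textup{(b)}]
We find a standard basis of $V$ whose associated upper triangular Sylow $p$-subgroup lies in $P$. If $\dim V\leq10$, there are only $q^{O(1)}$ bases and we test all of them.

\bigbreak

Otherwise find a good vector $v$ by Lemma~\ref{good}. In the linear case let $V'$ be a complement to $\langle v\rangle$. In the other cases complete $v$ to a hyperbolic pair $v,v'$, and let $V'=\langle v,v'\rangle^\perp$. Let $G_1\leq G$ be the classical group of $V'$. A Borel subgroup fixing $\langle v\rangle$ meets $G_1$ in a Borel subgroup, so $P\cap G_1$ is parabolic in $G_1$. By recursion we find a standard basis of $V'$ whose Sylow subgroup $U_1$ lies in $P$. Put $v$ at the beginning of this basis and, if there is a form, put $v'$ at the end. The Sylow subgroup of the resulting basis is $R_vU_1\leq P$.

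\bigbreak

The group $P$ contains the normalizer in $G$ of one of its Sylow $p$-subgroups, and hence of each of them. It therefore contains the Borel subgroup of our basis. It is generated by this Borel subgroup and the simple reflections that it contains, and these are found by membership tests.
\end{proof}

\subsection{Suzuki and Ree groups}

In these groups $U$ has a $T$-stable central series of bounded length whose factors are copies of $\F_q$. On each factor $T$ acts by scalars, through a homomorphism $T\to\F_q^\times$ whose image has index at most two (see Chapter 13 of \cite{Car}). It follows that all but an $O(1/q)$ fraction of the elements $t\in T$ act nontrivially on every factor. For such $t$, the map
\[
 \Lambda_t:U\to U,\qquad c\mapsto ctc^{-1}t^{-1}
\]
is a bijection. It can be inverted in polynomial time by solving one linear equation in each factor.

\begin{proof}[Proof of Proposition~\ref{cases}\textup{(c)}]
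We may assume that $q$ is large. The commutator subgroup of $B$ lies in $U$, which has bounded exponent and derived length. By Theorem~\ref{known}(b) and \eqref{bruhat}, we can find generators of
\[
 B\cap P=b\,(U\cap P_0)\,T\,b^{-1}.
\]
Let $s$ be a product of powers of these generators, with independent uniform exponents between $1$ and $q-1$. As $T$ is abelian of exponent $q-1$, we have $s=ut$ with $u\in U$ and $t$ uniform in $T$. With high probability $t$ is as above, and we can compute the unique $c\in U$ with $s=ctc^{-1}$.

\bigbreak

The map $\Lambda_t$ preserves $U\cap P_0$, so it restricts to a bijection of this subgroup. Since $b^{-1}sb\in(U\cap P_0)t$, there is $c_0\in U\cap P_0$ with $b^{-1}sb=c_0tc_0^{-1}$. Uniqueness gives $c=bc_0$, and so $c^{-1}Pc=P_0$.
\end{proof}

\section{Hidden unitriangular subgroups}\label{unipotent}

In this section $K=\F_q$ and $G=GL_n(K)$, with $n\geq2$.

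\begin{thm}\label{unitriangular}
There is a quantum algorithm that finds a hidden unitriangular subgroup of $GL_n(\F_q)$ or $SL_n(\F_q)$ in time polynomial in $n$ and $\log q$.
\end{thm}

By Theorem~\ref{known}(d), we may assume for $GL_n(K)$ that $q\geq Cn^4$, where $C$ is a large absolute constant. All implied constants below are absolute.

\subsection{Principal series}

Let $H$ be the hidden subgroup. We now write $B$ for its normalizer, which is the stabilizer of an unknown complete flag $V_1<\dots<V_n=K^n$. For the analysis, write the elements of $B$ in a basis adapted to this flag. An $n$-tuple $\nu=(\nu_1,\dots,\nu_n)$ of characters of $K^\times$ defines a character $\nu(b)=\prod_i\nu_i(b_{ii})$ of $B$. Let $I_\nu$ be the subspace of $\mathbb C[G]$ with orthonormal basis
\begin{equation}\label{twisted}
 |B|^{-1/2}\sum_{b\in B}\nu(b)^{-1}\ket{gb},
\end{equation}
where $g$ runs over representatives of $G/B$. Under left translation, $I_\nu$ affords $\pi=\mathrm{Ind}_B^G\nu$. If the $\nu_i$ are distinct, then $\pi$ is irreducible.

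\bigbreak

A random coset state of $H$ is the maximally mixed state on $\bigoplus_\nu I_\nu$. We may regard it as the maximally mixed state on $I_\nu$, for an unknown and uniformly random $\nu$. If we knew $\nu_n$, we could use the Fourier transform of the matrix algebra as in \cite{Iva}. We identify a matrix $Y$ with the functional $X\mapsto\mathrm{tr}(YX)$.

\begin{lem}\label{hyperplane}
Apply $\ket g\mapsto\nu_n(\det g)\ket g$ to the maximally mixed state on $I_\nu$, and Fourier sample over the space of $n\times n$ matrices. If the $\nu_i$ are distinct, then the outcome has column space $V_{n-1}$ with probability $1-1/q$.
\end{lem}

\begin{proof}
It suffices to consider the state \eqref{twisted}. Let $\chi_i=\nu_n\nu_i^{-1}$. The amplitude of $Y$ is proportional to
\[
 \sum_{b\in B}\psi(\mathrm{tr}(Ygb))\prod_i\chi_i(b_{ii}).
\]
This vanishes unless $E=Yg$ is upper triangular, in which case it is proportional to
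\[
 \prod_i\sum_{t\in K^\times}\chi_i(t)\psi(E_{ii}t).
\]
For $i<n$ the character $\chi_i$ is nontrivial, which forces $E_{ii}\neq0$. The character $\chi_n$ is trivial, so the last factor is $q-1$ if $E_{nn}=0$ and is $-1$ otherwise. Thus $E_{nn}=0$ with probability $1-1/q$. In that event $E$, and therefore $Y$, has column space $V_{n-1}$.
\end{proof}

\subsection{Measuring the inducing character}

Assume that the $\nu_i$ are distinct. Let $\Theta$ be the character of $\pi$, and let $D=\prod_{k=1}^n(q^k-1)/(q-1)$ be its degree. By Schur orthogonality,
\[
 X\longmapsto\sqrt{D/|G|}\,\sum_{g\in G}\mathrm{tr}(X\pi(g))\ket g
\]
is an isometry from $\mathrm{End}(I_\nu)$, with the Hilbert--Schmidt norm, onto a subspace $\mathcal M$ of $\mathbb C[G]$. We identify the two spaces. Right and left translation on $\mathbb C[G]$ implement the commuting actions $X\mapsto\pi(h)X$ and $X\mapsto X\pi(h)^{-1}$, without any knowledge of $\nu$. The operator $D^{-1/2}\cdot1$ corresponds to
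\[
 \ket\Theta=|G|^{-1/2}\sum_{g\in G}\Theta(g)\ket g.
\]
The next proof uses the translates of a Whittaker vector, as in S.~I.~Gelfand's description of the representations of the affine subgroup in \cite{Gel}.

\begin{lem}\label{character}
There is a polynomial-time procedure, independent of $\nu$, that takes the maximally mixed state on $\mathcal M$ to within trace distance $O(\sqrt{n/q})$ of $\ket\Theta$.
\end{lem}

\begin{proof}
We work in the standard basis of $K^n$. For $1\leq k<n$ and a column vector $x\in K^k$, let $a_k(x)$ be the identity matrix with $x$ placed above the diagonal in column $k+1$. The upper unitriangular group has a regular orbit on $G/B$, so its regular representation occurs in $\pi$. Hence there is a unit vector $w\in I_\nu$ with
\[
 \pi(a_k(x))w=\psi(x_k)w\qquad\text{for all $k$ and $x$.}
\]
For each nonzero row vector $y\in K^k$, fix a matrix $g(y)\in GL_k(K)$ with last row $y$, computable from $y$, and embed it in the upper left corner of $G$. For a sequence $\mathbf y=(y_1,\dots,y_{n-1})$ with $0\neq y_k\in K^k$, define
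\[
 w^{(k)}=\pi\big(g(y_1)\cdots g(y_k)\big)^{-1}w\qquad\text{and}\qquad w_{\mathbf y}=w^{(n-1)}.
\]
The product $g(y_1)\cdots g(y_k)\in GL_k(K)$ has last row $y_k$, and $ga_k(x)g^{-1}=a_k(gx)$ for $g\in GL_k(K)$. It follows that
\[
 \pi(a_k(x))w^{(k)}=\psi(y_kx)w^{(k)}.
\]

\bigbreak

Consider the following circuit. For $k=n-1,\dots,1$, prepare $\ket{K^k}$ in a new register, act by $a_k(x)$ controlled on its value $x$, and apply the inverse Fourier transform to that register. Then act by $g(y)$ controlled on the new value $y$, doing nothing if $y=0$. Step $k$ sends $w^{(k)}\otimes\ket0$ to $w^{(k-1)}\otimes\ket{y_k}$, so the circuit sends $w_{\mathbf y}\otimes\ket0$ to $w\otimes\ket{\mathbf y}$. In particular the $w_{\mathbf y}$ are orthonormal. Their number $D_0=\prod_{k<n}(q^k-1)$ satisfies
\[
 \frac{D_0}D=\frac{(q-1)^n}{q^n-1}\geq1-\frac nq.
\]

\bigbreak

Run this circuit for each of the two actions on $\mathcal M$, using $\overline\psi$ in place of $\psi$ for the second. We obtain a unitary map $\mathcal R$ with
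\[
 \mathcal R\big(w_{\mathbf y}w_{\mathbf y'}^*\otimes\ket{0,0}\big)=ww^*\otimes\ket{\mathbf y,\mathbf y'}.
\]
The procedure is to apply $\mathcal R$, replace the two auxiliary registers by $D_0^{-1/2}\sum_{\mathbf y}\ket{\mathbf y,\mathbf y}$, and apply $\mathcal R^{-1}$. The maximally mixed state is a mixture in which the states $w_{\mathbf y}w_{\mathbf y'}^*$ have total weight $(D_0/D)^2\geq1-2n/q$. Each of them is sent to $D_0^{-1/2}\sum_{\mathbf y}w_{\mathbf y}w_{\mathbf y}^*$, whose inner product with $\ket\Theta$ is $\sqrt{D_0/D}$.
\end{proof}

\begin{lem}\label{label}
There is a polynomial-time procedure, independent of $\nu$, that on input $\ket\Theta$ returns $\nu_n$ with probability at least $1/n-O(n/\sqrt q)$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the set of unordered decompositions of $K^n$ into $n$ lines, so that $|\mathcal L|=|G|/(n!\,(q-1)^n)$. List the lines of each decomposition in lexicographic order. The elements $g\in G$ with $n$ distinct eigenvalues in $K$ correspond bijectively to the pairs $(L,t)$ in which $L\in\mathcal L$ and $t\in(K^\times)^n$ has distinct entries. Both directions of this correspondence can be computed in polynomial time. For such $g$, the induced character formula gives
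\[
 \Theta(g)=\sum_{\sigma\in S_n}\nu^\sigma(t),\qquad\text{where}\quad\nu^\sigma(t)=\prod_i\nu_{\sigma(i)}(t_i).
\]
Replace $\ket g$ by $\ket{L,t}$ for these elements, and mark all other elements with a flag. On pairs in which $t$ has distinct entries, the resulting state agrees with
\[
 \ket\Xi=|G|^{-1/2}\sum_{L\in\mathcal L}\ \sum_{t\in(K^\times)^n}\ \sum_{\sigma\in S_n}\nu^\sigma(t)\ket{L,t}.
\]
The characters $\nu^\sigma$ are distinct, so $\ket\Xi$ is a unit vector.

\bigbreak

For $i\neq j$, the characters $\nu^\sigma$ and $\nu^\tau$ agree on the subgroup $t_i=t_j$ exactly when $\sigma$ and $\tau$ agree outside $\{i,j\}$. By orthogonality, the part of $\ket\Xi$ with $t_i=t_j$ has squared norm $2/(q-1)$. Our state therefore has inner product at least $1-n(n-1)/(q-1)$ with $\ket\Xi$, and the two are within trace distance $O(n/\sqrt q)$. Measure $t_1$ in the basis of characters of $K^\times$. On $\ket\Xi$, this returns each $\nu_i$ with probability $1/n$.
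\end{proof}

\subsection{The algorithm}

To use both lemmas on one coset state, we transfer the isomorphism type of $\pi$ to a second register. This is the first step of the generalized phase estimation of Bacon--Chuang--Harrow in \cite{BCH}.

\begin{proof}[Proof of Theorem~\ref{unitriangular}]
Prepare a coset state of $H$ and condition on $\nu$. The $\nu_i$ are distinct with probability at least $1-n^2/q$, and we assume that this is the case. Prepare $\ket G$ in a control register, and translate the coset state on the left by the value of that register. If $\phi_1,\dots,\phi_D$ is an orthonormal basis of $I_\nu$, this sends $\ket G\otimes\phi_j$ to
\[
 \sum_i\Big(|G|^{-1/2}\sum_{g\in G}\pi(g)_{ij}\ket g\Big)\otimes\phi_i.
\]
By Schur orthogonality, the $D^2$ vectors in parentheses form an orthogonal basis of $\mathcal M$, and each has squared norm $1/D$. Averaging over $j$, we see that the control register is maximally mixed on $\mathcal M$, while the original register is still maximally mixed on $I_\nu$.

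\bigbreak

Apply Lemmas~\ref{character} and~\ref{label} to the control register, and let $\chi$ be the outcome. Then apply the procedure of Lemma~\ref{hyperplane} to the original register, with $\chi$ in place of $\nu_n$. The probability that $\chi=\nu_n$ and that we obtain $V_{n-1}$ is the same as in the experiment that always uses $\nu_n$. In that experiment the two procedures act on separate registers, so by a union bound this probability is at least
\[
 \frac1n-O\Big(\frac n{\sqrt q}\Big)-\frac1q\geq\frac1{2n}
\]
when $C$ is large enough.

\bigbreak

A hyperplane $Y$ equals $V_{n-1}$ if and only if $H$ contains all transvections that fix $Y$ pointwise, since $Y$ is the only hyperplane preserved by these transvections. This condition can be tested on generators. Polynomially many repetitions therefore give $V_{n-1}$, with exponentially small failure probability. Now restrict $f$ to the copy of $GL(V_{n-1})$ that fixes a chosen vector outside $V_{n-1}$. The restriction hides the unitriangular group of $V_1<\dots<V_{n-1}$, so recursion gives the whole flag, and hence generators of $H$.

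\bigbreak

Finally, suppose that $f$ hides $H$ in $SL_n(K)$. Let $d_g=\mathrm{diag}(\det g,1,\dots,1)$. Then $g\mapsto(\det g,\,f(d_g^{-1}g))$ hides $H$ in $GL_n(K)$, and the previous case applies.
\end{proof}

\end{document}
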